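\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Rec}{\mathcal{R}ec}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\hc}[1]{\langle #1\rangle}

\title{Convolution on a Circle and Smash Products of $E(1)$-Local Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

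\begin{document}

\begin{abstract}
At an odd prime, Franke's functor identifies a derived category of periodic
complexes of comodules with the $E(1)$-local stable homotopy category. A theorem
of Ganter says that it turns derived tensor products into smash products. We give
a short proof. The poset on which Franke builds his functor is the poset of cells
of a circle, and addition on this circle defines a convolution of diagrams. The
two main comparison maps can then be tested on diagrams generated at one cell,
where convolution is addition of arcs. The proof avoids an injectivity statement
in the original argument which fails for the Moore spectrum. It also shows that
Franke's functor is symmetric monoidal for $p\geq5$.
\end{abstract}

\maketitle

\section{Background and Introduction}

\subsection{The Algebraic Model}
Let $p$ be an odd prime. Building on Bousfield's classification of $E(1)$-local
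spectra \cite{Bo}, Franke \cite{Fr} defined an equivalence $\Rec$ from the derived
category of quasi-periodic complexes of $E(1)_*E(1)$-comodules to the
$E(1)$-local stable homotopy category; see also \cite{Ro} and \cite[\S4.2]{Pa}.
He considers diagrams of spectra on a crown-shaped poset $C_N$, where $N=2p-2$.
Such a diagram $A$ has a homotopy colimit $|A|$ and an associated complex $QA$.
The functor $Q$ is an equivalence on a certain subcategory $\LL$ of diagrams, and
$\Rec(C)=|Q^{-1}C|$.

\subsection{Earlier Work on Smash Products}
Our subject is the following result.

\begin{Thm}[{Ganter \cite[Thm.~1.4.1]{Ga}}]\label{main}
For every odd prime $p$ there is an isomorphism
$$\Rec(C)\wedge\Rec(C')\cong\Rec(C\otimes^L_{E(1)_*}C'),$$
natural in the objects $C$ and $C'$ of the derived category.
\end{Thm}

Ganter's proof forms a homotopy Kan extension from $C_N\times C_N$ to an
auxiliary poset and restricts it to $C_N$. A spectral sequence of derived Kan
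extensions computes the vertices of the resulting diagram, and a comparison of
exact couples computes its homotopy colimit. Further Kan extensions give the terms
of its complex, and the differential is found by reduction to a special case.
Barnes and Roitzheim \cite{BR} supplied a monoidal model structure on the
algebraic side. Nikandros and Roitzheim \cite{NR} give a model categorical
treatment, stated for hereditary abelian categories with enough projectives. It
has the same outline, including the auxiliary poset and a spectral sequence for the
vertices.

\subsection{Introduction}
We regard $C_N$ as the poset of closed cells of the circle $\mathbb R/N\ZZ$ and put
$$(A*A')_\rho=\hocolim_{\rho\subset\sigma+\tau}A_\sigma\wedge A'_\tau .$$
For flat complexes $C=QA$ and $C'=QA'$, with $A$ and $A'$ in $\LL$, the proof is
the chain
\begin{equation}\label{chain}
|A|\wedge|A'|\;\cong\;|A*A'|\;\cong\;\Rec\,Q(A*A')\;\cong\;\Rec(C\otimes C').
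\end{equation}
The outer isomorphisms come from maps of spectra which are defined for \emph{all}
diagrams, whether or not they lie in $\LL$. We may therefore test them on
generators. There they say that a sum of two cells is contractible, and that its
right endpoint is the sum of the right endpoints. The differential is given by the
boundary formula for a square. We need no auxiliary poset, no derived Kan
extensions, and no spectral sequence except the Adams spectral sequence on which
the definition of $\Rec$ already rests.

The middle isomorphism is an instance of a general fact: the formula
$|A|\cong\Rec\,QA$ holds as soon as the vertices of $A$ have their homology in the
right degrees. The injectivity condition in the definition of $\LL$ can be dropped.
This matters, because $A*A'$ need not lie in $\LL$, contrary to
\cite[Prop.~7.1.3]{Ga}; see Example~\ref{moore}.

The diagram $A*A'$ itself is due to Ganter: it is a closed formula for the diagram
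called $i^*E$ in \cite{Ga}, and the degree statement in our
Proposition~\ref{pure} appears there too. Proposition~\ref{hom} extends Franke's
theorem that $Q$ is fully faithful on $\LL$. The principle that convolution
corresponds to Minkowski sum is borrowed from the theory of constructible sheaves
\cite{FLTZ,BH}. We use no results from \cite{Ga,NR,FLTZ,BH}.

Schwede observed that the isomorphism of Theorem~\ref{main} cannot be associative
for $p=3$ \cite[Rem.~1.4.2]{Ga}. For $p\geq5$, Barkan \cite{Ba} constructs a
symmetric monoidal equivalence by obstruction theory. Whether Franke's functor is
one is left open there and in \cite{BR}. Our proof gives the following complement.

\begin{Thm}\label{monoidal}
For $p\geq5$, the isomorphism \eqref{chain} makes $\Rec$ a symmetric monoidal
functor.
\end{Thm}

\subsection{Plan}
Section~\ref{franke} recalls Franke's functor and proves the middle isomorphism of
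\eqref{chain}. Section~\ref{convolution} treats the convolution, and
Section~\ref{flat} the derived tensor product. Section~\ref{proof} assembles the
proof of Theorem~\ref{main}. Section~\ref{assoc} is needed only for
Theorem~\ref{monoidal}.

\section{Notations and conventions}

We write $E=E(1)$ and $N=2p-2$, so $N\geq4$. The indices $n,s,t$ lie in $\ZZ/N$.
We work in the stable $\infty$-category of $E$-local spectra, with smash product
$\wedge$ and unit $S$. Mapping spectra are denoted $\Map$, and
$[-,-]=\pi_0\Map(-,-)$. Diagrams on a poset have the same homotopy category as
strict diagrams in the $E$-local model category of symmetric spectra
\cite[4.2.4.4]{Lu}, so this is the setting of \cite{Ga}.

Comodules are graded $E_*E$-comodules, and $\otimes$ is taken over
$E_*=\ZZ_{(p)}[v_1^{\pm1}]$. A comodule is flat over $E_*$ if and only if it has
no $p$-torsion, so subcomodules of flat comodules are flat. The K\"unneth map
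$E_*X\otimes E_*Y\to E_*(X\wedge Y)$ is an isomorphism if one of the two factors
is flat.

A comodule has \emph{weight $n$} if it is concentrated in degrees congruent to
$-n$ modulo $N$. A spectrum has weight $n$ if its $E$-homology does. Suspension
lowers the weight by one, and maps between comodules of different weights vanish.

A \emph{complex} is a comodule with a differential of degree $-1$. Every comodule
is the sum of its parts of weight $n$, and the differential raises the weight by
one. Thus the category $\CC$ of complexes is Franke's category of quasi-periodic
cochain complexes. Its tensor product carries the differential
$d(x\otimes y)=dx\otimes y+(-1)^{|x|}x\otimes dy$. We write $\DD$ for the
localization of $\CC$ at the quasi-isomorphisms.

We use two standard rules for homotopy colimits over a finite poset $U$.
\begin{enumerate}
\item[(H1)] Suppose that each non-maximal element of $U$ lies below exactly two
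other elements, both maximal. Then $\hocolim_UX$ is the cone of the map
$$\bigvee_{x\text{ not maximal}}X_x\longrightarrow\bigvee_{y\text{ maximal}}X_y$$
given on each summand by the difference of the two structure maps.
\item[(H2)] If $V\subset U$, and $\{y\in V\mid y\geq x\}$ has a least element for
every $x\in U$, then $\hocolim_VX\simeq\hocolim_UX$.
\end{enumerate}

\section{Franke's Functor}\label{franke}

\subsection{The construction}
Give the circle $\mathbb R/N\ZZ$ the closed cells
$$\zeta_n=\{n\}\qquad\text{and}\qquad\beta_n=[n-1,n].$$
Ordered by reverse inclusion, they form the poset $C_N$, with relations
$\beta_n<\zeta_n$ and $\beta_{n+1}<\zeta_n$. A \emph{crown} is a diagram $A$ of
spectra on $C_N$, and $|A|$ is its homotopy colimit.

\begin{Con}
A crown $A$ has \emph{vertical edges} $v\colon A_{\beta_n}\to A_{\zeta_n}$ and
\emph{diagonal edges} $\delta^nA\colon A_{\beta_{n+1}}\to A_{\zeta_n}$. Form the
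cofibre sequences
$$A_{\beta_{n+1}}\xrightarrow{\ \delta^nA\ }A_{\zeta_n}\xrightarrow{\ \iota\ }
\gr^nA\xrightarrow{\ \partial\ }\Sigma A_{\beta_{n+1}},$$
and put $d=\Sigma(\iota v)\circ\partial\colon\gr^nA\to\Sigma\gr^{n+1}A$. Since
$\partial\iota=0$, this makes
$$QA=\bigoplus_nE_*\gr^nA$$
a complex.
\end{Con}

\begin{Def}
A crown $A$ is \emph{pure} if $A_{\beta_n}$ and $A_{\zeta_n}$ have weight $n$ for
all $n$. The pure crowns whose vertical edges are injective on $E$-homology form a
full subcategory $\LL$ of the homotopy category of crowns.
\end{Def}

The diagonal edges of a pure crown vanish on homology, so there are exact sequences
\begin{equation}\label{ses}
0\to E_*A_{\zeta_n}\xrightarrow{\ \iota\ }E_*\gr^nA\xrightarrow{\ \partial\ }
E_{*-1}A_{\beta_{n+1}}\to0 .
\end{equation}
In particular $\gr^nA$ has weight $n$. If $A$ lies in $\LL$, the image of $\iota$
is the kernel of $d$.

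We quote two results. The second is the definition of the functor in
Theorem~\ref{main}, in the form used in \cite[\S3.2]{Ga}.

\begin{Thm}[Bousfield \cite{Bo}]\label{bousfield}
Every comodule has injective dimension at most two. For $E$-local spectra $X$ and
$Y$ there is a convergent Adams spectral sequence
$$\Ext^{i,j}_{E_*E}(E_*X,E_*Y)\Longrightarrow[\Sigma^{j-i}X,Y],$$
whose edge homomorphism is given by $E_*$.
\end{Thm}

\begin{Thm}[Franke \cite{Fr}; see \cite{Ro,Pa}]
The functor $Q\colon\LL\to\CC$ is an equivalence. The functor
$C\mapsto|Q^{-1}C|$ inverts quasi-isomorphisms, and so defines a functor $\Rec$
on $\DD$.
\end{Thm}

If $X$ and $Y$ have the same weight, the groups $\Ext^{i,j}$ in
Theorem~\ref{bousfield} vanish unless $0\leq i\leq2$ and $N$ divides $j$. Hence
\begin{equation}\label{sparse}
[X,Y]=\Hom_{E_*E}(E_*X,E_*Y),\qquad[\Sigma^kX,Y]=0\quad\text{for }0<k<N-2.
\end{equation}
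The case $k=1$ is available at every odd prime.

\subsection{Pure crowns}

\begin{Prop}\label{hom}
If $A$ is pure and $A'$ lies in $\LL$, then
$Q\colon[A,A']\to\Hom_\CC(QA,QA')$ is bijective.
\end{Prop}

\begin{proof}
The poset $C_N$ is obtained from its $N$ disjoint diagonal edges by attaching the
vertical ones. This gives a fibre sequence
\begin{equation}\label{fibre}
\Map(A,A')\to\prod_n\Map(\delta^nA,\delta^nA')\to
\prod_n\Map(A_{\beta_n},A'_{\zeta_n}),
\end{equation}
where the middle term is formed in the category of arrows, and the second map is
the difference of the two composites with vertical edges. By \eqref{sparse}, the
last term has $\pi_1=0$, and its $\pi_0$ is detected by homology. So an element of
$[A,A']$ is the same as a family of elements of $[\delta^nA,\delta^nA']$ which
commutes on homology with the vertical edges.

Passing from an arrow to its cone inclusion is an autoequivalence of the category
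of arrows. It turns $\delta^nA$ into $\iota\colon A_{\zeta_n}\to\gr^nA$, an arrow
between spectra of weight $n$. By \eqref{sparse} and the analogue of \eqref{fibre}
for a single edge, homotopy classes of maps between two such arrows are commutative
squares on homology. Thus the families above are the pairs of comodule maps
$$z\colon\bigoplus_nE_*A_{\zeta_n}\to\bigoplus_nE_*A'_{\zeta_n},\qquad
f\colon QA\to QA'$$
with $f\iota=\iota z$ and $zv=vb$. Here $b$ is the map on the $\beta$-vertices,
which is determined by $b\partial=\partial f$.

In \eqref{ses}, $\iota$ is injective and $\partial$ is surjective. So $zv=vb$ is
equivalent to $\iota zv\partial=\iota vb\partial$, that is, to $fd=df$. Finally,
every chain map $f$ admits exactly one $z$ with $f\iota=\iota z$. Indeed, $f\iota$
takes values in the cycles of $QA'$, and these are the image of $\iota$ because
$A'$ lies in $\LL$.
\end{proof}

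\begin{Cor}\label{recognition}
On the homotopy category of pure crowns there is a functor isomorphism
$|A|\cong\Rec\,QA$.
\end{Cor}

\begin{proof}
By Proposition~\ref{hom}, a unique map $\eta\colon A\to Q^{-1}QA$ induces the
identity of $QA$. By uniqueness it is natural in $A$. Let $K$ be its cone. We have
to show that $|K|=0$.

Since $Q\eta$ is an isomorphism, all $\gr^nK$ vanish, so the diagonal edges of $K$
are equivalences. By \eqref{ses}, $\eta$ is injective on $E_*A_{\zeta_n}$, so
$K_{\zeta_n}$ has weight $n$. Then $K_{\beta_n}\simeq K_{\zeta_{n-1}}$ has weight
$n-1$, and the vertical edges of $K$ vanish on homology. Now (H1) presents $|K|$ as
the cone of an $E_*$-isomorphism.
\end{proof}

\section{Convolution of crowns}\label{convolution}

\subsection{Two comparison maps}
Let $A$ and $A'$ be arbitrary crowns.

\begin{Not}
For subposets $V\subset U\subset C_N\times C_N$ we write
$$\hc U=\hocolim_{(\sigma,\tau)\in U}A_\sigma\wedge A'_\tau,\qquad
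\hc{U,V}=\cone\bigl(\hc V\to\hc U\bigr).$$
\end{Not}

The sum $\sigma+\tau$ of two cells of the circle is an arc of length at most two.
For a cell $\rho$ let
$$U_\rho=\{(\sigma,\tau)\mid\rho\subset\sigma+\tau\}.$$
This subposet is closed downwards, and $\rho\leq\rho'$ implies
$U_\rho\subset U_{\rho'}$.

\begin{Def}
The \emph{convolution} $A*A'$ is the crown $\rho\mapsto\hc{U_\rho}$.
\end{Def}

The inclusions $U_\rho\subset C_N\times C_N$ induce a map
$$\lambda\colon|A*A'|\longrightarrow\hc{C_N\times C_N}=|A|\wedge|A'|.$$
Next, let $I_s=\{\beta_{s+1}<\zeta_s\}$ be the set of cells with left endpoint $s$,
and let $L_{s,t}$ be the square $I_s\times I_t$ without its top
$(\zeta_s,\zeta_t)$. Put $n=s+t$. For $(\sigma,\tau)$ in this square the arc
$\sigma+\tau$ begins at $n$, and on $L_{s,t}$ it has positive length. So inclusion
induces a map
$$\mu_{s,t}\colon\gr^sA\wedge\gr^tA'=\hc{I_s\times I_t,L_{s,t}}\longrightarrow
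\hc{U_{\zeta_n},U_{\beta_{n+1}}}=\gr^n(A*A').$$
The first equality computes the total cofibre of a square as an iterated cone.

\begin{Prop}\label{compare}
The map $\lambda$ and the maps
$$\mu=(\mu_{s,t})\colon\bigvee_{s+t=n}\gr^sA\wedge\gr^tA'\longrightarrow\gr^n(A*A')$$
are equivalences.
\end{Prop}

\begin{proof}
Let $X$ be a spectrum and $J$ a closed arc with integer endpoints, of length less
than $N$. Write $X[J]$ for the crown which is constant with value $X$ on the cells
contained in $J$, and zero elsewhere. Since $J$ is contractible, $|X[J]|=X$.
Moreover, $\gr^nX[J]$ is $X$ if $n$ is the right endpoint of $J$, and zero otherwise.

The crowns $X[\sigma]$, with $\sigma$ a cell, generate all crowns under cones and
shifts. Indeed, every crown is a finite extension of crowns concentrated at one
vertex, and these are the $X[\zeta_n]$ and the cones of
$X[\zeta_{n-1}]\vee X[\zeta_n]\to X[\beta_n]$. As $\lambda$ and $\mu$ are natural
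transformations of functors which are exact in each variable, we may assume that
$A=X[\sigma]$ and $A'=Y[\tau]$.

The diagram $A\wedge A'$ on $C_N\times C_N$ is then freely generated by $X\wedge Y$
at the vertex $(\sigma,\tau)$. Its homotopy colimit over a subposet which is closed
downwards is $X\wedge Y$ if the subposet contains $(\sigma,\tau)$, and zero if not.
Therefore
\begin{equation}\label{minkowski}
X[\sigma]*Y[\tau]=(X\wedge Y)[\sigma+\tau],
\end{equation}
and $\lambda$ is the identity of $X\wedge Y$. Let $s$ and $t$ be the right endpoints
of $\sigma$ and $\tau$. Then $s+t$ is the right endpoint of $\sigma+\tau$, and
$\mu_{s,t}$ is the identity of $X\wedge Y$. All other terms in the sources and
targets of the maps $\mu$ vanish.
\end{proof}

\subsection{The differential}

\begin{Lem}\label{leibniz}
We have $d\,\mu_{s,t}=\mu_{s+1,t}(d\wedge1)+\mu_{s,t+1}(1\wedge d)$, where
suspension coordinates are moved to the front.
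\end{Lem}

\begin{proof}
Put $n=s+t$. The differential of $A*A'$ is the composite
$$\hc{U_{\zeta_n},U_{\beta_{n+1}}}\longrightarrow\Sigma\hc{U_{\beta_{n+1}}}
\longrightarrow\Sigma\hc{U_{\zeta_{n+1}},U_{\beta_{n+2}}}.$$
The bottom $o=(\beta_{s+1},\beta_{t+1})$ of the square lies in $U_{\beta_{n+2}}$.
So $d\,\mu_{s,t}$ is the composite
$$\hc{I_s\times I_t,L_{s,t}}\longrightarrow\Sigma\hc{L_{s,t},\{o\}}
\longrightarrow\Sigma\hc{U_{\zeta_{n+1}},U_{\beta_{n+2}}}$$
of a boundary map and a map induced by inclusion. Here
$$\hc{L_{s,t},\{o\}}=(A_{\beta_{s+1}}\wedge\gr^tA')\vee(\gr^sA\wedge A'_{\beta_{t+1}}),$$
and the boundary map is $(\partial\wedge1,1\wedge\partial)$, as for any product of
pairs.

The first summand comes from the pair of posets
$\{\beta_{s+1}\}\times(I_t,\{\beta_{t+1}\})$. Inside
$(U_{\zeta_{n+1}},U_{\beta_{n+2}})$ this pair lies elementwise below
$\{\zeta_{s+1}\}\times(I_t,\{\beta_{t+1}\})$, which is contained in
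$(I_{s+1}\times I_t,L_{s+1,t})$. Hence the map on the first summand factors as
$$A_{\beta_{s+1}}\wedge\gr^tA'\xrightarrow{v\wedge1}A_{\zeta_{s+1}}\wedge\gr^tA'
\xrightarrow{\iota\wedge1}\gr^{s+1}A\wedge\gr^tA'\xrightarrow{\mu_{s+1,t}}
\gr^{n+1}(A*A').$$
It contributes $\mu_{s+1,t}(d\wedge1)$. The second summand is symmetric.
\end{proof}

\subsection{The vertices}
Call a crown $A$ \emph{flat} if it lies in $\LL$ and $QA$ is flat. The homology of
each vertex of $A$ then embeds in $QA$, so it is flat too.

\begin{Prop}\label{pure}
Let $A$ and $A'$ be pure crowns.
\begin{enumerate}
\item[(a)] If one of them is flat, then $(A*A')_{\zeta_n}$ has weight $n$.
\item[(b)] If both are flat, then $A*A'$ is pure.
\end{enumerate}
\end{Prop}

\begin{proof}
In both cases $E_*(A_\sigma\wedge A'_\tau)=E_*A_\sigma\otimes E_*A'_\tau$, so
weights add. Note that the cone of a map $g$ has weight $n$ if the target of $g$
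has weight $n$ and the kernel of $E_*g$ has weight $n+1$.

(a) Let $V\subset U_{\zeta_n}$ consist of the $(\zeta_s,\zeta_t)$ with $s+t=n$ and
the $(\beta_s,\beta_t)$ with $s+t=n+1$. Every other element of $U_{\zeta_n}$ lies
below exactly one element of $V$. By (H2) and (H1), $(A*A')_{\zeta_n}$ is the cone
of a map
$$\bigvee_{s+t=n+1}A_{\beta_s}\wedge A'_{\beta_t}\longrightarrow
\bigvee_{s+t=n}A_{\zeta_s}\wedge A'_{\zeta_t},$$
whose source has weight $n+1$ and whose target has weight $n$.

(b) Rule (H1) applies directly to $U_{\beta_n}$. It presents $(A*A')_{\beta_n}$ as
the cone of
$$\bigvee_{s+t\in\{n,n+1\}}A_{\beta_s}\wedge A'_{\beta_t}\longrightarrow
\bigvee_{s+t=n}(A_{\zeta_s}\wedge A'_{\beta_t})\vee(A_{\beta_s}\wedge A'_{\zeta_t}).$$
On the summands with $s+t=n$ this is the wedge of the maps
$(v\wedge1,-1\wedge v)$. These are injective on homology, since $E_*v$ is injective
and $E_*A'_{\beta_t}$ is flat. So the kernel has weight $n+1$, and the target has
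weight $n$.
\end{proof}

\section{The Derived Tensor Product}\label{flat}

\begin{Lem}\label{resolution}
There is a functor $P$ from complexes to flat complexes, together with a natural
quasi-isomorphism $PC\to C$.
\end{Lem}

\begin{proof}
Let $F$ be the free $E_*$-module on the homogeneous elements of $C$. The coaction
embeds $C$ in the extended comodule $E_*E\otimes C$. Its preimage $T$ in
$E_*E\otimes F$ is a torsion-free comodule which maps onto $C$. Let $G=T\oplus dT$
be the complex freely generated by $T$, let $K$ be the kernel of the surjective
chain map $G\to C$, and put $PC=\cone(K\to G)$.
\end{proof}

A flat complex is an extension of two flat complexes with zero differential, namely
its cycles and its shifted boundaries. So tensoring with it preserves
quasi-isomorphisms. It follows that the left derived functor of $\otimes$ exists
and is given by $C\otimes^LC'=PC\otimes PC'$.

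\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ and $C'$ be flat, and put $A=Q^{-1}C$ and $A'=Q^{-1}C'$. By
Proposition~\ref{compare} and the K\"unneth isomorphism, $\mu$ induces an
isomorphism of comodules
$$\mu_*\colon C\otimes C'\longrightarrow Q(A*A').$$
It is a chain map by Lemma~\ref{leibniz}; the Koszul sign comes from moving the
suspension coordinate past the first factor. The crown $A*A'$ is pure by
Proposition~\ref{pure}, so Corollary~\ref{recognition} applies to it. We obtain
isomorphisms
$$\Rec(C)\wedge\Rec(C')\xleftarrow{\ \lambda\ }|A*A'|\xrightarrow{\ |\eta|\ }
\Rec\,Q(A*A')\xleftarrow{\ \Rec(\mu_*)\ }\Rec(C\otimes C'),$$
all natural for chain maps in $C$ and $C'$.

For arbitrary complexes, apply this to $PC$ and $PC'$. The result is a natural
isomorphism $\Rec(C)\wedge\Rec(C')\cong\Rec(PC\otimes PC')$ on $\CC\times\CC$. Both
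sides invert quasi-isomorphisms, so it is natural on $\DD\times\DD$.
\end{proof}

\begin{Exa}\label{moore}
Let $A$ be the crown whose only non-zero vertices are
$A_{\beta_0}=A_{\zeta_0}=S$, with vertical edge $p$. It is flat, and $|A|$ is the
$E$-local mod $p$ Moore spectrum. The proof of Proposition~\ref{pure} gives
$$(A*A)_{\zeta_0}=S,\qquad
(A*A)_{\beta_0}=\cone\bigl(S\xrightarrow{(p,-p)}S\vee S\bigr).$$
On homology, the vertical edge is a map $E_*\oplus E_*/p\to E_*$, which cannot be
injective. So $A*A$ does not lie in $\LL$. This is a counterexample to the
injectivity assertion of \cite[Prop.~7.1.3]{Ga}, and it is the reason for proving
Corollary~\ref{recognition} for all pure crowns.
\end{Exa}

\section{Associativity}\label{assoc}

\begin{Lem}\label{constraints}
There are natural equivalences of crowns
$$S[\zeta_0]*A\simeq A,\qquad A*A'\simeq A'*A,\qquad(A*A')*A''\simeq A*(A'*A''),$$
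which correspond under $\lambda$, and under $\mu$, to the unit, symmetry and
associativity isomorphisms of the smash product.
\end{Lem}

\begin{proof}
The vertex $(S[\zeta_0]*A)_\rho$ is $\hocolim_{\tau\leq\rho}A_\tau=A_\rho$, and the
second equivalence comes from exchanging the factors of $C_N\times C_N$. In these
two cases compatibility is immediate from the definitions of $\lambda$ and $\mu$.

For the third, let $T$ be the crown
$$T_\rho=\hocolim_{\rho\subset\sigma+\tau+\omega}A_\sigma\wedge A'_\tau\wedge A''_\omega .$$
The vertex $((A*A')*A'')_\rho$ is the homotopy colimit of the same spectra over the
quadruples $(\sigma,\tau,\kappa,\omega)$ with $\kappa\subset\sigma+\tau$ and
$\rho\subset\kappa+\omega$. Forgetting $\kappa$ defines a map $(A*A')*A''\to T$.
On generators $X[\sigma]$, $Y[\tau]$, $Z[\omega]$ it is the identity of
$(X\wedge Y\wedge Z)[\sigma+\tau+\omega]$; this arc has length at most $3<N$. For
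the target, argue as for \eqref{minkowski}. For the source, apply
\eqref{minkowski} twice; if $\sigma+\tau$ has length two, write
$(X\wedge Y)[\sigma+\tau]$ as the pushout of the crowns of its two halves over the
crown of its midpoint. So the map is an equivalence for all crowns, and so is the
corresponding map $A*(A'*A'')\to T$.

For either bracketing, the iterated $\lambda$ becomes the map
$|T|\to|A|\wedge|A'|\wedge|A''|$ induced by inclusion into $C_N^3$. The iterated
$\mu$ for the left bracketing is induced by the map from a cube
$I_s\times I_t\times I_u$ to quadruples which sets $\kappa=\zeta_{s+t}$ if
$(\sigma,\tau)=(\zeta_s,\zeta_t)$, and $\kappa=\beta_{s+t+1}$ otherwise. After
forgetting $\kappa$ this is the inclusion of the cube, and the same holds for the
right bracketing.
\end{proof}

\begin{Lem}\label{faithful}
Let $p\geq5$, let $W=(A*A')*A''$ with $A$, $A'$, $A''$ flat, and let $R$ lie in
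$\LL$. Then $Q$ is injective on $[W,R]$.
\end{Lem}

\begin{proof}
The spectra $\gr^nW$ and $W_{\zeta_n}$ have weight $n$, by
Propositions~\ref{compare} and~\ref{pure}. In the cofibre sequence
$$\gr^{n-1}W\to\Sigma W_{\beta_n}\to\Sigma W_{\zeta_{n-1}},$$
the outer terms are therefore a single and a double suspension of spectra of weight
$n$. As $N\geq8$, \eqref{sparse} gives $[\Sigma W_{\beta_n},R_{\zeta_n}]=0$. By
\eqref{fibre}, a map $W\to R$ is determined by its restrictions to the diagonal
edges. As in the proof of Proposition~\ref{hom}, these are determined by the pair
$(z,f)$, and $f$ determines $z$ because $\iota$ is injective on $E_*R_{\zeta_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monoidal}]
The unit isomorphism $S\cong\Rec(E_*)$ comes from $Q(S[\zeta_0])=E_*$. By
Lemma~\ref{resolution}, it suffices to check the coherence diagrams on flat
complexes. There our isomorphism is $|\varphi|\circ\lambda^{-1}$, where
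$$\varphi\colon Q^{-1}C*Q^{-1}C'\longrightarrow Q^{-1}(C\otimes C')$$
is the unique map with $Q\varphi\circ\mu_*=1$. By Lemma~\ref{constraints},
associativity follows if the two maps
$$\varphi\circ(\varphi*1),\ \varphi\circ(1*\varphi)\colon\quad
(Q^{-1}C*Q^{-1}C')*Q^{-1}C''\longrightarrow Q^{-1}(C\otimes C'\otimes C'')$$
agree, the second being precomposed with the associativity equivalence. By the same
lemma and the naturality of $\mu$, the functor $Q$ sends both to the inverse of
$\mu_*(\mu_*\otimes1)$. So they agree by Lemma~\ref{faithful}. The unit and symmetry
diagrams commute by the same argument, with Proposition~\ref{hom} in place of
Lemma~\ref{faithful}.
\end{proof}

\begin{Rem}
The isomorphism is unital and symmetric for $p=3$ as well. The only step which
fails there is the case $k=2$ of \eqref{sparse}, where $\Ext^{2,4}$ can contribute.
This agrees with Schwede's observation.
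\end{Rem}

\begin{thebibliography}{FLTZ}

\bibitem[BH]{BH} Q.~Bai and Y.~Hu, \emph{Toric mirror symmetry for homotopy
theorists}, arXiv:2501.06649.

\bibitem[Ba]{Ba} S.~Barkan, \emph{Chromatic homotopy is monoidally algebraic at
large primes}, arXiv:2304.14457.

\bibitem[BR]{BR} D.~Barnes and C.~Roitzheim, \emph{Monoidality of Franke's exotic
model}, Adv. Math. \textbf{228} (2011), 3223--3248.

\bibitem[Bo]{Bo} A.~K.~Bousfield, \emph{On the homotopy theory of $K$-local spectra
at an odd prime}, Amer. J. Math. \textbf{107} (1985), 895--932.

\bibitem[FLTZ]{FLTZ} B.~Fang, C.-C.~M.~Liu, D.~Treumann and E.~Zaslow, \emph{A
categorification of Morelli's theorem}, Invent. Math. \textbf{186} (2011), 79--114.

\bibitem[Fr]{Fr} J.~Franke, \emph{Uniqueness theorems for certain triangulated
categories possessing an Adams spectral sequence}, K-theory Preprint Archives 139
(1996).

\bibitem[Ga]{Ga} N.~Ganter, \emph{Smash products of $E(1)$-local spectra at an odd
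prime}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{48} (2007), 3--54. All
references are to the version arXiv:math/0410589.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170,
Princeton University Press, 2009.

\bibitem[NR]{NR} N.~Nikandros and C.~Roitzheim, \emph{Monoidal properties of
Franke's exotic equivalence}, Algebr. Geom. Topol. \textbf{24} (2024), 5161--5210.

\bibitem[Pa]{Pa} I.~Patchkoria, \emph{On exotic equivalences and a theorem of
Franke}, Bull. Lond. Math. Soc. \textbf{49} (2017); arXiv:1612.03732.

\bibitem[Ro]{Ro} C.~Roitzheim, \emph{On the algebraic classification of $K$-local
spectra}, Homology Homotopy Appl. \textbf{10} (2008), 389--412.

\end{thebibliography}

\end{document}
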